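# A Coding Theorem for Timely Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter sees a fresh independent sample in every time slot. It uses a discrete memoryless channel of capacity $C$ to keep the receiver's latest sample as young as possible. We characterize the minimum average age over all causal schemes, allowing memory, randomization, feedback, and coding across samples. For every source pmf $P$ this minimum is $S\pm O(\sqrt S\log S)$. Here $S$ is the minimum average age of an online preemptive server at which a sample $x$ needs $-\log P(x)/C$ slots of service, and the implied constant depends only on the channel. The same holds for lossy updates, with a suitable service time. The result rests on a sample-path equivalence between causal codes and online schedulers, which applies to any monotone cost of the delivery times. It follows that feedback brings no first-order gain in age and that repetition until success is first-order optimal on erasure channels. Memoryless source codes, even randomized ones, can lose a constant factor. We also find the second-order term for product sources on a noiseless channel, and extend the converse to tree networks.

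## I. Introduction

The age of information is the time elapsed since the generation of the newest sample held by a receiver. Most of its theory concerns queues: an update is a packet, the channel is a server, and the designer chooses a schedule [1]–[4]. A code has more freedom than a scheduler. A single channel input may depend on many samples and on past channel outputs, so there need not be any sample that is "in service." Whether the optimality results for queues are limits of communication therefore requires proof.

Mayekar, Parag, and Tyagi [5] studied source coding for minimum age over a noiseless channel that carries one bit per slot. Their *memoryless* schemes encode the current sample with a prefix-free code whenever the channel is free. They showed that a Shannon code for a tilted pmf is optimal in this class up to an additive constant. They left open the treatment of encoders with memory and of decoding errors, the joint design of a code and a randomized rule for skipping samples, and the joint source-channel problem. For the last of these they asked, in particular, whether repetition until success is optimal on an erasure channel with feedback.

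In this paper we solve the unrestricted problem to first order, uniformly over sources. Give the sample $x$ a *size* of $-\log P(x)$ bits, and let a server of speed $C$ work on the samples in any order it can choose online. The least average age of this server is the least average age of all causal schemes, up to a remainder of about its square root (Theorem II.4).

The main result behind this characterization is not specific to age (Theorem IV.1). Every causal code can be shadowed by an online scheduler of nearly the same speed. Whenever the code delivers a message, the scheduler has already served all but a polylogarithmic number of its bits. Conversely, every scheduler can be implemented by a code without feedback, with a similar loss. The difficult direction is the first, because the scheduler must commit its work before it knows which messages the code will deliver.

The closest earlier converse for age over a noisy channel is due to Najm, Telatar, and Nasser [6]. They formulated the optimization over all codes for erasure channels without feedback. They solved it when an update is a single channel symbol, and studied linear block codes for longer updates. Bastopcu, Buyukates, and Ulukus [7] optimized prefix-free codes that encode only selected symbols, and Zhong and Yates [8] studied block source codes without skipping. For fixed deadlines and certain erasure models, Leong and Ho [9] showed that coding across messages is asymptotically unnecessary. The wider question of how queuing and information theory fit together is surveyed in [10]. We are not aware of an earlier reduction of arbitrary causal codes to online schedulers.

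Section II states the coding theorem. Section III gives a deterministic tracking lemma, and Section IV states the equivalence that we derive from it. Section V evaluates the optimal age for product sources. Section VI treats queuing delay and tree networks. The remaining proofs are in Section VII and the Appendix.

*Notation and some preliminaries.* We write $\log$ for the logarithm to base 2, $[N]=\{1,\dots,N\}$, $x^+=\max\{x,0\}$, and $X^j=(X_1,\dots,X_j)$. All alphabets are finite. The channel $W$ has input $Z_t$, output $Y_t$, and capacity $C>0$. The letter $c$ denotes constants that depend only on $W$.

If $Y$ has pmf $\mu$ and $\mu'$ is any pmf, then $\mathbb E[\mu'(Y)/\mu(Y)]\le1$. Hence
$$\Pr\Big(\log\frac{\mu'(Y)}{\mu(Y)}>\gamma\Big)\le2^{-\gamma}.\tag{1}$$
Let $P_Z$ achieve capacity, let $q$ be its output pmf, and put $\imath(z;y)=\log (W(y|z)/q(y))$. Then $\sum_yW(y|z)\imath(z;y)\le C$ for every $z$ [11, Thm. 4.5.1]. The Azuma–Hoeffding inequality and $(x+y)^2\ge4xy$ give a constant $\kappa=\kappa(W)$ such that, for $\delta,\gamma>0$ and a sum over any $l$ consecutive slots,
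$$\Pr\Big(\sum_t\imath(Z_t;Y_t)>(C+\delta)l+\kappa\gamma/\delta\Big)\le2^{-\gamma},\tag{2}$$
$$\Pr\Big(\sum_t\imath(Z_t;Y_t)<(C-\delta/2)l-\kappa\gamma/\delta\Big)\le2^{-\gamma}.\tag{3}$$
Bound (2) holds for every causal choice of inputs, and (3) holds for iid inputs with pmf $P_Z$.

## II. Average age for causal update schemes

Let $X_1,X_2,\dots$ be independent messages. Message $j$ has a pmf $P_j$ of full support and is released at the start of slot $a_j$, where $1\le a_1\le a_2\le\cdots$ are fixed. Each value $x$ has a nonempty set $B_j(x)$ of acceptable reproductions. Lossless coding corresponds to $B_j(x)=\{x\}$, and lossy coding to a distortion ball around $x$.

**Definition II.1 (Causal scheme).** The encoder and decoder share randomness $\omega$ that is independent of the messages and the channel noise. The input $Z_t$ is a possibly randomized function of $\omega$, the messages with $a_j\le t$, and the feedback $Y^{t-1}$. At the end of slot $t$ the decoder may announce one value $\hat X_j(t)$ for each released message, as a function of $(\omega,Y^t)$. The announcement is *correct* if $\hat X_j(t)\in B_j(X_j)$, and *false* otherwise. A message is *delivered* at its first correct announcement.

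Our lower bounds place no restriction on false announcements. Our constructions make them rare or impossible.

**Definition II.2 (Size).** Let $Q_j$ minimize $\mathbb E[-\log Q(B_j(X_j))]$ over pmfs $Q$ on the reproduction alphabet. The *size* of $x$ is
$$s_j(x)=-\log Q_j(B_j(x)).$$

In the lossless case $s_j(x)=-\log P_j(x)$. The lossy version is familiar from one-shot compression [12], [13]. Differentiating the objective at $Q_j$ toward a point mass at $\hat x$ gives
$$\sum_xP_j(x)\,2^{s_j(x)}\,\mathbf 1\{\hat x\in B_j(x)\}\le1\qquad\text{for every }\hat x.\tag{4}$$

**Definition II.3 (Scheduler).** A *scheduler of speed $r$* divides at most $r$ units of work in each slot among the released messages, which we also call jobs. Its decisions may depend on the released messages and on independent randomness. Given size functions $\sigma_j\geq 0$, job $j$ is *completed* in the first slot $t\ge a_j$ by the end of which it has received at least $\sigma_j(X_j)$ units.

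In the update problem, $a_j=j$ and all messages have the same pmf $P$, the same acceptable sets, and the same size function $s$. Let $U(t)$ be the largest index delivered, or completed, by the end of slot $t$, with $U(t)=0$ if there is none. Put
$$A(t)=t-U(t),\qquad \bar A_T=\frac1T\sum_{t=1}^T\mathbb E[A(t)],\qquad \bar A=\limsup_{T\to\infty}\bar A_T.$$
The average age in [5] is larger by one, since a bit sent in slot $t$ is counted there at time $t+1$.

Let $S(\sigma)$ be the infimum of $\bar A$ over schedulers of speed one with size function $\sigma$. For speed $r$ the infimum is $S(\sigma/r)$.

**Theorem II.4 (Coding theorem for age).** *For every channel $W$ with $C>0$ there are constants $c$ and $k_0$ with the following property. For any pmf $P$ and any acceptable sets, let*
$$S=S(s/C),\qquad k=\max\{k_0,\lceil2S\rceil\}.$$

1. *Every causal scheme has $\bar A\ge S-c\sqrt k\log k$. On the noiseless binary channel, $\bar A\ge S-c\log^2k$.*
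2. *Some scheme without feedback has $\bar A\le S+c\sqrt k\log k$, and makes a false announcement in any given slot with probability at most $k^{-5}$.*
3. *On a binary erasure channel with feedback, the bound in part 2 is attained with no false announcements. The source encoder does not see the erasures. It writes to a buffer, cleared at fixed times, whose bits are repeated until they are received. The noiseless channel is the case of no erasures.*

The proof is in Section VII-C. The quantity $S$ involves no coding. It depends only on the distribution of the real random variable $s(X)/C$, since a scheduler that sees only sizes can generate matching values itself. By Lemma A.2, it is within an absolute constant of the value of a finite-horizon control problem. Its order of magnitude is explicit.

**Lemma II.5.** *Let $F(\ell)=\Pr(\sigma(X)\le\ell)$ and $\tau(\sigma)=\min_{\ell\in\{1,2,\dots\}}\{\ell+1/F(\ell)\}$. Then*
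$$\frac{\tau(\sigma)}6-\frac12\;\le\;S(\sigma)\;\le\;\min_{\ell}\Big\{\frac32\ell+\frac1{F(\ell)}\Big\}\;\le\;\frac32\tau(\sigma).$$

The proof is in the Appendix. Thus the optimal age is governed by the lower tail of the self-information, and can be far below the entropy. The upper bound in the lemma uses skipping alone. The next example shows that skipping does not always attain the correct leading constant.

**Example II.6.** Consider lossless updates over the noiseless binary channel. Let $P(0)=1/d$, and spread the remaining mass uniformly over $2^d$ other symbols. The deterministic memoryless schemes of [5] have average age at least $\frac32H(P)-O(1)=(\frac32-o(1))d$.

A randomized memoryless scheme sends $x$ with probability $\theta(x)$ and otherwise sends a null codeword. If $L\ge1$ is the resulting codeword length, its average age is at least $\mathbb E[L]/\mathbb E[\theta(X)]-O(1)$ [5, Sec. VI-A]. Let $p$ be the probability of sending a nonzero symbol, so that $\mathbb E[\theta(X)]\le p+1/d$. The nonzero symbols with codewords of length at most $d-2\log d$ have total probability at most $d^{-2}$. Therefore
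$$\mathbb E[L]\ge1+(p-d^{-2})(d-2\log d-1)\ge(1-o(1))(1+pd).$$
Every such scheme thus has average age at least $(1-o(1))d$.

Now give the symbol $0$ size zero and every other symbol size $d$. By Lemma A.1, restoring the true sizes costs $O(\log d)$. Serve fresh samples back to back, and start over whenever a $0$ arrives. If the last $0$ arrived $G$ slots ago, the age is at most $G-d\sum_{i\ge2}\mathbf 1\{G\ge id\}$. In steady state $\Pr(G\ge i)=(1-1/d)^i$. So Theorem II.4 gives an error-free scheme with average age at most
$$\Big(1-\frac1{e(e-1)}+o(1)\Big)d,$$
which is less than $0.79\,d$ for large $d$. ∎

## III. An online tracking lemma

We will measure the progress of a code on message $j$ by an information density $w_j(t)$. Unlike work, this quantity can decrease. Moreover, the positive increments of the $w_j$ in one slot can add up to much more than the capacity, so a server cannot simply copy them. The next lemma shows that a server can still follow every $w_j$, provided that sums over intervals of indices never fall by much. For $I\subseteq[N]$ write $w_I=\sum_{j\in I}w_j$, and similarly $v_I$.

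**Lemma III.1.** *Let $r>0$ and $\gamma,\Gamma\ge0$. Real numbers $w_j(t)$, $j\in[N]$, are revealed at steps $t=1,\dots,T$, and $w_j(0)=0$. There is an online rule that picks at most one index $j$ at step $t$, always one with $w_j(t)>0$, and has the following property. Let $v_j(t)$ be $r$ times the number of picks of $j$ up to step $t$. Suppose that for all $0\le u<t\le T$ and all intervals $I\subseteq[N]$,*
$$w_I(t)-w_I(u)\ge-\gamma,\tag{5}$$
$$w_{[N]}(t)-w_{[N]}(u)\le r(t-u)+\Gamma.\tag{6}$$
*Then for all $j$ and $t$,*
$$-(\gamma+r)\le w_j(t)-v_j(t)\le\Gamma+(\gamma+r)\lceil\log N\rceil.\tag{7}$$

*Proof.* Halve $[N]$ recursively to form a binary tree of intervals of depth $\lceil\log N\rceil$. At step $t$, call $w_I(t)-v_I(t-1)$ the deficit of node $I$. If the deficit of the root is not positive, pick nothing. Otherwise descend through nodes of positive deficit and pick the leaf reached. This is possible because the deficit of a node is the sum of the deficits of its children.

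Fix a node $I$. Let $u\le t$ be the last step at which an index in $I$ was picked, or $0$ if there is none. Then $w_I(u)-v_I(u)\ge-r$ and $v_I(t)=v_I(u)$. By (5),
$$w_I(t)-v_I(t)\ge-(\gamma+r).\tag{8}$$
Next let $u\le t$ be the last step without a pick, or $0$ if there is none. Then $w_{[N]}(u)\le v_{[N]}(u)$ and $v_{[N]}(t)-v_{[N]}(u)=r(t-u)$. By (6),
$$w_{[N]}(t)-v_{[N]}(t)\le\Gamma.\tag{9}$$
The set $[N]\setminus\{j\}$ is a disjoint union of at most $\lceil\log N\rceil$ nodes. Subtracting (8) for these nodes from (9) gives the upper bound in (7). The lower bound is (8) for a leaf. ∎

For nondecreasing $w_j$ this is a form of the online chairman assignment problem, for which logarithmic bounds are known [14]. Here we need the version that tolerates decreases.

## IV. Causal codes and online schedulers

We return to the general model, with arbitrary release slots and message distributions.

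**Theorem IV.1 (Equivalence).** *Consider $N$ independent messages and a horizon of $T$ slots. Let $n\ge\max\{N,T,2\}$ and $0<\delta\le C/2$. For a suitable constant $c=c(W)$, put*
$$g=\lceil c\,\delta^{-1}\log^2n\rceil.$$

*(a) For every causal scheme there is a scheduler of speed $C+\delta$, with sizes $(s_j-g)^+$ and defined on the same probability space, such that the following holds with probability at least $1-1/n$. Every message delivered in a slot $t\le T$ is completed by slot $t$. On the noiseless binary channel one may take speed $1$ and $g=\lceil c\log^2n\rceil$.*

*(b) For every scheduler of speed $C-\delta$ with sizes $s_j+g$ there is a causal scheme without feedback such that the following holds with probability at least $1-1/n$. No announcement is false, and every job completed in a slot $t\le T$ is delivered by slot $t+g$. On a binary erasure channel with feedback, a source encoder followed by repetition until success gives the same guarantee and never makes a false announcement.*

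The two parts are proved in Sections VII-A and VII-B.

The theorem compares all delivery times at once. Consider any cost in $[0,1]$ that is nondecreasing in the delivery times, truncated at $T+1$, and that depends arbitrarily on the messages. By part (a), no scheme has expected cost more than $1/n$ below that of the best scheduler described there. Part (b) gives the corresponding upper bound. After scaling, this covers nonlinear age penalties, weighted ages of several independent sources, and missed deadlines. It also covers penalties for dropping rare symbols, a concern raised in [5].

*Remark 1.* A cut-set bound says only that the messages released and delivered within a window fit into that window. Part (a) is stronger because its scheduler is online. For instance, release two uniform $b$-bit messages in slot $1$ of a noiseless channel. Let a fair coin, released in slot $b+1$, name the one that is due in that slot. The message that is due always fits. Yet part (a) shows that no code meets the deadline with probability above $\frac12+o(1)$ as $b\to\infty$.

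*Remark 2.* The allowance $g$ in part (a) cannot be smaller than logarithmic. A noiseless code can deliver a value of probability $2/n$ with a single bit, which forces $g\ge\log n-2$. We do not know the optimal order of $g$, or of the remainder in Theorem II.4.

## V. Results for product distributions

Suppose that each sample consists of $d$ iid components and must be reproduced exactly. Let $H$ and $V$ be the mean and variance of the self-information of one component, and assume that $V>0$.

**Theorem V.1.** *As $d\to\infty$,*
$$S(s/C)=\frac3{2C}\Big(dH-(1+o(1))\sqrt{dV\ln d}\Big).\tag{10}$$
*The minimum average age over all causal schemes is therefore $\frac{3dH}{2C}+O(\sqrt d\log d)$. On the noiseless binary channel it equals*
$$\frac32\Big(dH-(1+o(1))\sqrt{dV\ln d}\Big),$$
*and an error-free memoryless scheme with skipping attains this expression.*

The proof is in Section VII-D. The second-order converse uses the $\log^2k$ remainder in Theorem II.4.

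Memoryless schemes without skipping have average age at least $\frac32dH-O(1)$ [5]. For product sources on a noiseless channel, skipping thus gains $\frac32\sqrt{dV\ln d}$, and no causal scheme gains more to this order. Encoder memory does not affect the first two terms here, whereas in Example II.6 it changes the first.

## VI. Extensions

### A. Coding for minimum queuing delay

In Humblet's problem [15], also treated in [5], symbols arrive at random times and all of them must be delivered. In the slotted version, a slot is empty with probability $1-\lambda$ and otherwise brings a symbol with pmf $P$. Declare every reproduction acceptable for an empty slot. An empty slot then has size zero, and an arriving symbol $x$ has size $s(x)=-\log P(x)$.

On every sample path, the shortest-remaining-processing-time rule (SRPT) minimizes the number of unfinished jobs at all times, among all preemptive single-server schedules [16]. Theorem IV.1 therefore gives the following.

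**Corollary VI.1.** *For every causal scheme, with probability at least $1-1/n$, the number of undelivered symbols at the end of each slot $t\le T$ is at least the number of jobs in the SRPT queue with speed $C+\delta$ and sizes $(s-g)^+$. Conversely, consider the SRPT queue with speed $C-\delta$ and sizes $s+g$. Some scheme without feedback, with probability at least $1-1/n$, delivers each symbol that leaves this queue by slot $T$ at most $g$ slots after it leaves.*

### B. Tree networks

Consider a tree with at most $n$ nodes. Each edge carries a channel in one or both directions. The channels come from a fixed finite family and have independent noise. Let $C_e$ be the capacity of the directed link $e$. Each message is released at one node, its origin. A node may use any causal function of shared randomness, its own released messages, and the past outputs of its incident links.

A *forwarding schedule* specifies cumulative amounts of work $v_j^e(t)$ on the links $e$ that point away from the origin of message $j$. These amounts are nondecreasing and are zero before slot $a_j$. If $e'$ directly follows $e$ on a path from the origin, they satisfy
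$$v_j^{e'}(t)\le v_j^e(t-1).\tag{11}$$

**Theorem VI.2.** *Let $n\geq\max\{N,T,2\}$, $0<\delta\le1$, and $g=c\,\delta^{-1}\log^2n$, where $c$ depends only on the family of channels. For every network code there is a centralized online forwarding schedule, with speed $C_e+\delta$ on link $e$, such that the following holds with probability at least $1-1/n$. Whenever a node at distance $i\ge1$ from the origin of $j$ announces $j$ correctly in a slot $t\le T$, the last link $e$ on the path to that node has*
$$v_j^e(t)\ge s_j(X_j)-ig.$$

Lower bounds for centralized online forwarding on trees thus extend, with these allowances, to network coding and two-way interaction.

## VII. Proofs

### A. Proof of Theorem IV.1(a)

Condition on $\omega$ throughout, and put $\gamma=6\log n$. We write $p(\cdot\mid\cdot)$ for conditional pmfs under the scheme, evaluated at the realized variables. Define
$$w_j(t)=\log\frac{p(Y^t\mid X^j)}{p(Y^t\mid X^{j-1})}=\log\frac{p(X_j\mid X^{j-1},Y^t)}{P_j(X_j)}.\tag{12}$$
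The messages released after slot $t$ are independent of $Y^t$ and the earlier messages taken together. Hence $w_j(t)=0$ for $t<a_j$, and every $w_j(t)$ is a function of $Y^t$ and the released messages.

The scheduler simulates the encoder and the channel with its own randomness. In slot $t$ it generates $Y_t$, computes (12), and applies Lemma III.1 with $r=C+\delta$. It gives $r$ units of work to the job picked. This rule is online and serves only released jobs. We now prove three estimates.

*Step 1: Intervals lose little information.* For $I=\{i+1,\dots,j\}$ the sum of (12) telescopes, so
$$w_I(u)-w_I(t)=\log\frac{p(Y_{u+1}^t\mid Y^u,X^i)}{p(Y_{u+1}^t\mid Y^u,X^j)}.$$
Given $(Y^u,X^j)$, the denominator is the pmf of $Y_{u+1}^t$ and the numerator is another pmf. By (1), each instance of (5) fails with probability at most $2^{-\gamma}$.

*Step 2: The total grows at most at rate $r$.* With sums and products over $u<i\le t$,
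$$w_{[N]}(t)-w_{[N]}(u)=\log\frac{p(Y_{u+1}^t\mid Y^u,X^N)}{\prod W(Y_i|Z_i)}+\sum\imath(Z_i;Y_i)+\log\frac{\prod q(Y_i)}{p(Y_{u+1}^t\mid Y^u)}.$$
Apply (1) to the first term, given $Y^u$, $X^N$, and the encoder's private randomness. Apply (2) to the second term, and (1) given $Y^u$ to the third. With $\Gamma=2\gamma+\kappa\gamma/\delta$, each instance of (6) then fails with probability at most $3\cdot2^{-\gamma}$. On the noiseless binary channel $\imath(Z_i;Y_i)=1$, so $r=1$ and $\Gamma=2\gamma$ suffice.

*Step 3: A delivery requires information.* By (12) and the independence of the messages,
$$\begin{aligned}&\mathbb E\big[2^{s_j(X_j)-w_j(t)}\mathbf 1\{\hat X_j(t)\in B_j(X_j)\}\big]\\&\quad\le\sum_{x^{j-1},\,y^t}p(x^{j-1},y^t)\sum_xP_j(x)2^{s_j(x)}\mathbf 1\{\hat x_j(y^t)\in B_j(x)\}\le1.\end{aligned}$$
The indicators are zero when nothing is announced, and the last inequality is (4). So, except with probability $2^{-\gamma}$, a correct announcement of $j$ in slot $t$ implies
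$$w_j(t)\ge s_j(X_j)-\gamma.$$

A union bound over the three steps gives a total failure probability of at most $(n^4+3n^2+n^2)n^{-6}\le1/n$. Outside this event, (7) shows that a message delivered in slot $t$ has
$$v_j(t)\ge s_j(X_j)-\gamma-\Gamma-(\gamma+r)\lceil\log N\rceil\ge s_j(X_j)-g,$$
provided that $c$ is large enough. ∎

### B. Proof of Theorem IV.1(b)

We cut the messages into packets, order the packets by Lemma III.1, and protect the packet stream with a random tree code. Such codes are standard in anytime communication [17], [18]. The packet headers carry protocol information in the sense of Gallager [19].

Put $\gamma=6\log n$, $\Gamma=\kappa\gamma/\delta$, and $R=C-\delta/2$. Divide time into frames of $m=O(\delta^{-1}\log n)$ slots, with $m$ large enough that
$$Rm\ge\Gamma+\gamma+1,\qquad\delta m/2\ge\log n+4.\tag{13}$$
Let $b=\lceil(C-\delta)m\rceil$. Each frame carries one *item*, which is either a blank or a packet. A packet consists of a message index, a flag marking the last packet of the message, and $b$ data bits. The set $\mathcal M$ of items satisfies
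$$\log|\mathcal M|\le b+\log n+2\le Rm-1.\tag{14}$$

*Step 1: Descriptions.* For each $j$, the shared randomness contains an infinite iid sequence with pmf $Q_j$. Let $K_j$ be the position of its first element in $B_j(X_j)$. Since $\mathbb E[K_j\mid X_j]=2^{s_j(X_j)}$, we have $\log K_j\le s_j(X_j)+\gamma$ except with probability $2^{-\gamma}$.

Write $K_j$ in binary, pad it with leading zeros, and cut it into packets. The *list* of message $j$ consists of these packets followed by one blank. When the bound on $K_j$ holds, the list has at most $(s_j(X_j)+\gamma+1)/b+2$ items.

*Step 2: Ordering the items.* The encoder simulates the scheduler up to slot $T$. Let $w_j(i)$ be the work given to job $j$ by the end of frame $i$. These numbers are nondecreasing, and their sum grows by at most $b$ per frame. So Lemma III.1 applies with $r=b$ and with both tolerances equal to zero.

If $j$ is picked at step $i$, send the next item of its list in frame $i+1$. Send a blank in frame $1$, and also whenever there is no pick or the list is exhausted. If job $j$ is completed in frame $i$, then by (7) it has been picked at least
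$$\frac{s_j(X_j)+g}b-\lceil\log N\rceil$$
times by step $i$. Choose $c$ so that $g\ge\gamma+1+b(\lceil\log N\rceil+2)$ and $g\ge3m$. Then its entire list, including the final blank, is sent by frame $i+1$.

*Step 3: The channel code.* To every nonempty finite sequence of items, the shared randomness assigns an independent block of $m$ iid inputs with pmf $P_Z$. In frame $i$ the encoder sends the block assigned to the first $i$ items. The true item sequence is independent of these blocks and of the channel noise, and we condition on it.

At the end of frame $i\le\lceil T/m\rceil+1$, the decoder tests every sequence of $i$ items that ends in a blank. A sequence *passes* if its inputs $z_t$ satisfy
$$\sum_{t=um+1}^{im}\imath(z_t;Y_t)\ge Rm(i-u)-\Gamma\qquad\text{for all }0\le u<i.\tag{15}$$
If exactly one sequence passes, the decoder announces every message whose last packet appears in it. By (3), the true inputs violate a given inequality in (15) with probability at most $2^{-\gamma}$.

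At most $|\mathcal M|^{i-u-1}$ tested sequences first differ from the truth in frame $u+1$, because the last item is fixed. For each of them, the inputs from frame $u+1$ onward are independent of the outputs. Since $\sum_zP_Z(z)2^{\imath(z;y)}=1$, Markov's inequality shows that each passes with probability at most $2^{\Gamma-Rm(i-u)}$. By (13) and (14), the probability that some wrong sequence passes at frame $i$ is at most
$$\sum_{l\ge0}2^{(Rm-1)l}\,2^{\Gamma-Rm(l+1)}=2^{\Gamma-Rm+1}\le2^{-\gamma}.$$

The total failure probability is at most $(3n+3n^2)n^{-6}\le1/n$. This count allows us to require (15) for the true inputs up to frame $\lceil T/m\rceil+2$. Outside the failure event no announcement is false, and at each blank the decoder recovers all earlier items. A job completed in frame $i$ is therefore delivered by the end of frame $i+1$.

*Step 4: Erasure channels.* Replace Step 3 as follows. At the start of each frame, append its item to a first-in-first-out buffer as a string of $\lceil\log|\mathcal M|\rceil\le Rm$ bits. Repeat each bit until it is received. The decoder sees an exact prefix of the item stream, so no announcement is ever false.

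For this channel $\imath(Z_t;Y_t)$ is the indicator that slot $t$ is not erased. Thus (15) for the true inputs is a lower bound on the number of successes. Let $u\le i$ be the last frame whose item found the buffer empty. Suppose that item $i$ has not left by the end of frame $i+1$. Then the buffer was nonempty throughout frames $u,\dots,i+1$, and these frames had fewer than $Rm(i+1-u)$ successes. But (15) gives at least $Rm(i+2-u)-\Gamma\ge Rm(i+1-u)$ successes, a contradiction. The buffer therefore adds at most one frame of delay, and the total delay is at most $3m\le g$. ∎

### C. Proof of Theorem II.4

We use Lemmas A.1 and A.2 of the Appendix. Take $N=T=n=k^5$ and $\delta=(\log k)/\sqrt k$. Choose $k_0\ge4$ large enough that $\delta\le C/2$. Then $g=O(\sqrt k\log k)$ in Theorem IV.1.

*Lower bound.* Consider a scheme with $\bar A\le S$, since otherwise there is nothing to prove. Lemma A.2(a) gives a scheme with $\bar A_T\le\bar A+1$. Apply Theorem IV.1(a) to it. The resulting scheduler has no larger age, except on an event of probability $1/T$ on which its age is at most $T$. So its average over $T$ slots is at most $\bar A+2\le k$. By Lemma A.2(b),
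$$S\Big(\frac{(s-g)^+}{C+\delta}\Big)\le\bar A+10.$$
Now scale the sizes by $1+\delta/C$ and add $g/C$ to them. Lemma A.1 gives
$$S\le(1+\delta/C)(\bar A+13)+44(g/C+1)\le\bar A+c\sqrt k\log k.$$
On the noiseless binary channel the same computation applies with $\delta=0$ and $g=O(\log^2k)$.

*Upper bound.* Lemma A.1 gives
$$S\Big(\frac{s+g}{C-\delta}\Big)\le\frac C{C-\delta}\big(S+44(g/C+1)+3\big)\le S+c\sqrt k\log k.$$
By Lemma A.2(a), some scheduler of speed $C-\delta$ with sizes $s+g$ has $\bar A_T\le S+c\sqrt k\log k+2$. Apply Theorem IV.1(b) to it. Outside an event of probability $1/T$, the age of the scheme in slot $t>g$ is at most $g$ plus the age of the scheduler in slot $t-g$. In earlier slots it is at most $g$. After enlarging $c$, the scheme therefore has $\bar A_T\le S+c\sqrt k\log k$.

Since $S\le k/2$, this is at most $k$ when $k_0$ is large. Lemma A.2(b) now gives a periodic scheme whose average age is larger by at most $8$. Each period contains a false announcement with probability at most $k^{-5}$. Part 3 follows in the same way from the erasure statement of Theorem IV.1(b), with the buffer cleared between periods. ∎

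### D. Proof of Theorem V.1

Put $\sigma=s/C$. For fixed $\alpha>0$ let
$$\ell=\big\lfloor(dH-\alpha\sqrt{dV\ln d})/C\big\rfloor.$$
The moderate deviations theorem for bounded iid summands [20, Thm. 3.7.1] gives
$$F(\ell)=d^{-\alpha^2/2+o(1)}.\tag{16}$$

*Upper bounds.* For $\alpha<1$, Lemma II.5 and (16) give $S(\sigma)\le\frac32\ell+o(\sqrt d)$. On the noiseless channel at most $2^\ell$ samples have size at most $\ell$. Whenever the channel is free, send a $1$ followed by an $\ell$-bit index if the current sample is one of them, and send a $0$ otherwise. The renewal computation in the proof of Lemma II.5 bounds the average age of this scheme by $\frac32(\ell+1)+1/F(\ell)$. Let $\alpha\uparrow1$.

*Lower bound.* Fix $\alpha>1$ and $T=d^2$. Call a job *short* if its size is below $\ell$. Let $\|y\|$ be the distance from $y$ to the nearest multiple of $\ell$. We claim that for some $\Delta=O(\sqrt{d\ln d})$ and some constant $h$, the following hold among the first $T$ jobs with probability at least $1-2/d$.

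1. Every job has size at least $\ell-\Delta$.
2. There are no $h$ short jobs $j_1<\dots<j_h$ with $j_h-j_1\le\ell\ln d$ and $\|j_i-j_1\|\le64h\Delta$ for all $i$.

The first property follows from Hoeffding's inequality and a union bound. For the second, fix $j_1$. Each other index then has $O(h\Delta\ln d)=d^{1/2+o(1)}$ possible values. By (16), the failure probability is at most $d^{\,2-(h-1)(\alpha^2-1)/2+o(1)}$, which is below $1/d$ for a large constant $h$.

Assume both properties and consider any schedule. Let $0=U_0<U_1<\dots<U_M$ be the values taken by $U(t)$ for $0\le t\le T$. Let $t_i$ be the slot in which $U_i$ is reached, and put $y_i=U_i-U_{i-1}$ and $z_i=t_i-U_i+1$. We use the identity
$$\sum_{t=1}^TA(t)=\sum_{u=1}^T\nu_u,\qquad\nu_u=\#\{t:\ u\le t\le T,\ U(t)<u\}.\tag{17}$$
For $U_{i-1}<u\le U_i$ we have $\nu_u=t_i-u$. So the sum of $\nu_u-\frac32(\ell-1)$ over this range equals
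$$J_i=y_i\Big(z_i+\frac{y_i}2-\frac32\ell\Big).$$
Both $J_1$ and the corresponding sum over $U_M<u\le T$ are at least $\min_y(y^2/2-\frac32\ell y)=-\frac98\ell^2$.

Let $i\ge2$, and let $\chi_i$ indicate that $U_{i-1}$ or $U_i$ is short. Job $U_i$ is served within a window of $z_i$ slots, and both jobs are served within a window of $z_i+y_i$ slots. Hence
$$z_i\ge\ell-\Delta\chi_i,\qquad z_i+y_i\ge2\ell-2\Delta\chi_i.$$
Together these give $J_i\ge y_i(|y_i-\ell|/2-2\Delta\chi_i)$.

Also $y|y-\ell|\ge\ell\|y\|/2$ for $y\ge0$, since the larger factor is at least $\ell/2$ and the smaller is at least $\|y\|$. If $y_i\le2\ell$, then $2\Delta y_i\le4\Delta\ell$. If $y_i>2\ell$, then $2\Delta\le|y_i-\ell|/4$ for large $d$. In either case
$$J_i\ge\frac\ell8\|y_i\|-4\Delta\ell\,\chi_i.\tag{18}$$

Each short job among $U_1,\dots,U_M$ accounts for at most $8\Delta\ell$ of the negative terms in (18). Split these jobs into consecutive groups of $h$, with fewer than $h$ left over. At most $T/(\ell\ln d)$ groups span more than $\ell\ln d$ slots. In every other group, property 2 and the triangle inequality show that the gaps within its span have $\sum\|y_i\|>64h\Delta$. The positive terms in (18) for these gaps exceed $8h\Delta\ell$, which pays for the group. Therefore
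$$\frac1T\sum_{t=1}^TA(t)\ge\frac32(\ell-1)-\frac{8h\Delta}{\ln d}-O(1).$$
Take expectations and use Lemma A.2(a) to get $S(\sigma)\ge\frac32\ell-O(\sqrt{d/\ln d})$. Letting $\alpha\downarrow1$ proves (10). The remaining claims follow from Theorem II.4. ∎

### E. Proof of Theorem VI.2

Realize each channel output as a function of the input and independent noise, and assign that noise to the transmitting node. Deleting the edge of a link $e$ separates a transmitting side from a receiving side. Let $\Xi_e$ consist of $\omega$ and all messages and noise on the receiving side.

Everything observed on the receiving side by the end of slot $t$ is a function of $(\Xi_e,Y_e^t)$. Given $\Xi_e$, the transmitting side is thus a privately randomized causal encoder with feedback for the channel $e$. Apply Section VII-A to every link, with the same ordering of the messages and with $\gamma=9\log n$. For a message $j$ on the transmitting side, this yields
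$$w_j^e(t)=\log\frac{p(X_j\mid X^{j-1},\Xi_e,Y_e^t)}{P_j(X_j)}$$
and an online allocation $\tilde v_j^e(t)$ of speed $C_e+\delta$.

Let $e'$ directly follow $e$ on a path from the origin of $j$. Then $(\Xi_{e'},Y_{e'}^t)$ is a function of $(\Xi_e,Y_e^{t-1})$. Apply (1) to the two conditional pmfs of $X_j$. Except with probability $2^{-\gamma}$, it gives
$$w_j^{e'}(t)\le w_j^e(t-1)+\gamma.$$
All these inequalities, and the estimates of Section VII-A on all links, hold together except with probability $5n^5\cdot n^{-9}\le1/n$. When they hold, the two sides of (7) give
$$\tilde v_j^{e'}(t)\le\tilde v_j^e(t-1)+g.$$
Moreover, a correct announcement by the receiver of $e$ in slot $t$ implies $\tilde v_j^e(t)\ge s_j(X_j)-g$.

On the $i$th link from the origin, set $v_j^e=(\tilde v_j^e-(i-1)g)^+$. This respects the link speeds. On the event above it also satisfies (11) and the claimed bound. To make the schedule feasible on every sample path, stop all work at the first slot in which (11) would fail. ∎

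## Appendix

### Proof of Lemma II.5

For the upper bound, wait for a fresh job of size at most $\ell$, spend exactly $\ell$ slots on it, and repeat. Write $p=F(\ell)$. The gaps between selected jobs are iid copies of $\ell+G$, where $G$ is geometric with mean $\mu=(1-p)/p$ and variance $\mu/p$. By the renewal reward theorem, the average age is at most
$$\ell+\frac{\mathbb E[(\ell+G)^2]}{2(\ell+\mu)}\le\frac32\ell+\frac1p.$$

For the lower bound, let $\ell=\lfloor\tau/3\rfloor$. We may assume that $\ell\ge1$. Then $1/F(\ell)\ge\tau-\ell\ge2\ell$. For $t\ge\ell$, the event $A(t)<\ell$ requires one of the last $\ell$ jobs to have size at most $\ell$. This has probability at most $\ell F(\ell)\le\frac12$. Hence $S(\sigma)\ge\ell/2\ge\tau/6-\frac12$. ∎

### A continuity lemma

The function $S$ is clearly nondecreasing in $\sigma$.

**Lemma A.1.** *For $\lambda\ge1$ and $g\ge0$,*
$$S(\lambda\sigma)\le\lambda(S(\sigma)+3),\qquad S(\sigma+g)\le S(\sigma)+44(g+1).$$

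*Proof.* Identify slot $t$ with the interval $(t-1,t]$. Run a scheduler for $\sigma$ on a slow clock, so that its slot $t$ occupies $(\lambda(t-1),\lambda t]$. As its job $j$, use the actual job $\lfloor\lambda(j-1)\rfloor+1$. These jobs are distinct, and each is released in time.

Let $A$ be the age on the slow clock and $A'$ the actual age. For real $x>0$ and $t=\lfloor x/\lambda\rfloor$,
$$A'(\lceil x\rceil)\le x+1-\lambda(U(t)-1)\le\lambda(A(t)+3).$$
Averaging over $x$ proves the first claim.

For the second claim, write $\tau=\tau(\sigma)\ge2$. If $g\ge\tau$, Lemma II.5 gives $S(\sigma+g)\le\frac32(\tau+g+1)\le3(g+1)$. So let $0<g<\tau$, and put
$$\ell=\lfloor\tau/2\rfloor\ge\tau/4,\qquad\eta=4g/\tau<4,\qquad\zeta_t=g\,\mathbf 1\{\sigma(X_t)\le\ell\}.$$
Then $\sigma(X_t)+g\le(1+\eta)\sigma(X_t)+\zeta_t$. Also $F(\ell)\le1/(\tau-\ell)\le2/\tau$, so $\mathbb E[\zeta_t]\le\eta/2$.

Given a scheduler $\pi$ for $\sigma$, we build one of speed $1+2\eta$ for $\sigma+g$. It serves a first-in-first-out list of work. In slot $t$ it appends $\zeta_t$ units for job $t$, together with $1+\eta$ times the allocation of $\pi$. Its backlog after slot $t$ is at most $\beta_t$, where
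$$\beta_0=0,\qquad\beta_t=(\beta_{t-1}+\zeta_t-\eta)^+.$$
Kingman's bound for a reflected random walk with negative drift [21] gives
$$\mathbb E[\beta_t]\le\frac{\operatorname{Var}(\zeta_1)}{2(\eta-\mathbb E[\zeta_1])}\le\frac g2.$$

A job completed by $\pi$ in slot $t$ is completed by the new scheduler by slot $t+\lceil\beta_t\rceil$. Let $\nu_u$ and $\nu_u'$ be the counts in (17) for the two schedulers, and let $U$ refer to $\pi$. Then
$$\nu_u'\le\nu_u+1+\beta_u+\sum_{t=u+1}^T\zeta_t\,\mathbf 1\{U(t-1)<u\}.$$
Indeed, the last two terms bound the backlog in the first slot in which $U(t)\ge u$. If there is no such slot up to $T$, then $\nu_u'\le\nu_u$.

Since $\zeta_t$ is independent of $U(t-1)$, we obtain $\mathbb E[\nu_u']\le(1+\eta/2)\mathbb E[\nu_u]+1+g/2$. Sum over $u$, let $T\to\infty$, and apply the first claim with $\lambda=1+2\eta$. This gives
$$S(\sigma+g)\le(1+2\eta)\big((1+\eta/2)S(\sigma)+4+g/2\big).$$
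Lemma II.5 gives $\eta S(\sigma)\le6g$. Since $\eta<4$, the right side is at most $S(\sigma)+39g+36+4.5g$. ∎

### A finite-horizon lemma

In the next lemma, a *strategy* is either a causal scheme or a scheduler for the update problem. The constructions preserve its type.

**Lemma A.2.** *(a) Given a strategy with finite average age $\bar A$ and any $T$, some strategy has $\bar A_T\le\bar A+1$.*

*(b) Let $k\ge2$ be an integer and $T=k^5$. If a strategy has $\bar A_T\le k$, then for some $T'\le T$, repeating independent copies of its first $T'$ slots gives average age at most $\bar A_T+8$.*

*Proof.* (a) Divide time into blocks of length $T$. In some block the expected average age is at most $\bar A+1$. The history before this block is independent of the samples in it. So this history can be generated from shared randomness, or from the scheduler's own randomness. Run the strategy on this block, and ignore work and announcements for earlier samples. Starting from age zero can only lower the age.

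(b) Among the last $T/k$ slots there is a slot $T'$ with $\mathbb E[A(T')]\le k^2$. Since $T'\ge T(1-1/k)\geq T/2$, we have $\Pr(U(T')=0)\le k^2/T'\le\frac12$. Let $\rho$ count the slots $t\le T'$ with $U(t)=0$. These slots contribute at least $\rho^2/2$ to the total age, so $\mathbb E[\rho]\le\sqrt{2kT}$.

In the repeated strategy, let $A_i$ be the age at the start of period $i$. It is independent of the copy run in that period. The actual age equals the age of the copy, plus $A_i$ during the first $\rho$ slots. Hence $\mathbb E[A_{i+1}]\le k^2+\frac12\mathbb E[A_i]$, and so $\mathbb E[A_i]\le2k^2$ for all $i$. The average age is therefore at most
$$\frac{T\bar A_T+2k^2\sqrt{2kT}}{T'}\le\Big(1+\frac2k\Big)\bar A_T+4\sqrt2\le\bar A_T+8.\qquad∎$$
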